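# Multi-time observables of stochastic colored vertex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Korotkikh found a contour integral formula for the joint $q$-moments of the height functions of the stochastic colored six-vertex model. It requires the observation points to lie on one space-like path and the incoming colors to be monotone. We remove both hypotheses. For one color and step boundary data we deduce the joint distribution of the height function at arbitrary points. We also obtain multi-time moment formulas for the higher spin model and for colored ASEP.

## 1. Introduction

**Previous results.** Integral formulas for $q$-moments at a single time were found for ASEP in [BCS] and for uncolored vertex models in [BCG, BP]. Borodin and Wheeler [BW2] treated colored models with all points on one row. Bufetov and Korotkikh [BK, Theorems 6.1 and 8.1] computed
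$$\mathbb E\,q^{h_{>c_1}(f_1)+\dots+h_{>c_k}(f_k)}$$
for the inhomogeneous colored six-vertex and higher spin models under two hypotheses:

- **(H1)** The points $f_a$ lie on one up-left path. That is, none is strictly north-east of another.
- **(H2)** The incoming colors are monotone along the boundary.

Korotkikh [Ko] extended this to a $q$-Hahn model with a third family of parameters, keeping both hypotheses.

Known transition probabilities [TW, BW1] can be composed to describe several times, but this leaves sums over intermediate configurations. Closed multi-time formulas are known for determinantal models such as TASEP, which corresponds to $q=0$ [BL, JR, L]. For the KPZ equation there is a replica computation of a tail of the two-time law [DL]. The multi-time scaling limit of the colored models was obtained in [ACH] by other methods. To our knowledge, no closed formula at time-like separated points was known for the six-vertex model or ASEP with $0<q<1$.

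**New results.**

1. Theorem 1 gives the joint $q$-moments for **arbitrary points and arbitrary boundary colors**, on any skew domain. These moments determine the law of the whole configuration. The formula is a sum of integrals of dimension at most $k(k+1)/2$, and the number of integrals is bounded in terms of $k$ alone. Under (H1) and (H2) it is [BK, Theorem 6.1].
2. For one color and step data, (6.2) gives all two-time moments with a fully factorized integrand. Theorem 2 gives the **joint distribution** at any number of arbitrary points.
3. Theorem 3 removes (H1) and (H2) for the higher spin model, under a non-resonance condition. Theorem 4 gives the multi-time moments of colored ASEP.

We do not attempt asymptotic analysis.

**Method and credit.** We encode observables on a path by rational functions. The local relation of [BK], reproved in Lemma 2, says that this encoding is unchanged when the path moves back in time. The main new ingredient is an explicit operator that multiplies an observable by $q^{h_{>c}(p)}$ and does not depend on the path through $p$ (Proposition 6).

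The kernels $\Pi^\pm$ below are Hall–Littlewood versions of the reproducing kernel of Mimachi and Noumi [MN]. The vanishing condition in Section 4 is a wheel condition of the kind studied in [Ka].

## 2. The main theorem

### 2.1. The model

Fix $0<q<1$. *Faces* are points of $(\mathbb Z+\frac12)^2$. Let $Q\le P$ be up-left paths of faces with $N$ steps and common endpoints, with $Q$ south-west of $P$. The domain consists of the vertices of $\mathbb Z^2$ between them. A *cut* is an up-left path $C=(C_0,\dots,C_N)$ with $Q\le C\le P$. We only consider faces that lie on cuts.

Every cut crosses the same $N$ lines (rows and columns). Line $\ell$ has a rapidity $\zeta_\ell\neq0$. As in [BK], we assume $\zeta_\ell\ne q\zeta_{\ell'}$ for all $\ell,\ell'$. Lines are numbered in their order along $Q$, and line $\ell$ enters with an arbitrary color $\eta_\ell\in\mathbb Z$.

At a vertex with row rapidity $x$ and column rapidity $y$, put
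$$\mathsf b=\frac{x-y}{x-qy}.$$
The two incoming colors both go straight with probability $\mathsf b$ if the left one is larger, and with probability $q\mathsf b$ if the bottom one is larger. Otherwise both turn. These weights satisfy the Yang–Baxter equation [BK, §2.1]. For complex parameters, expectations mean the corresponding finite weighted sums. We write $\mathbb E_C$ for conditional expectation given the configuration up to the cut $C$.

The height $h_{>c}(C_i)$ is the number of colors $>c$ crossing the first $i$ steps of $C$. Let $\Lambda(C_i)$ be the set of lines crossing these steps. Both depend only on the face $C_i$. Put
$$g_\ell(w)=\frac{1-q\zeta_\ell w}{1-\zeta_\ell w},\qquad \Delta_p=\prod_{\ell\in\Lambda(p)}g_\ell .$$
Fix integers $c_1\le\dots\le c_k$. For a *label* $a\in\{1,\dots,k\}$ write $Z_a(p)=q^{h_{>c_a}(p)}$. For a one-variable function $\phi$ and a tuple $z$, write $\phi[z]=\prod_a\phi(z_a)$.

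### 2.2. Hecke operators

Let $\mathcal R_n$ be the span of the products $\phi_1(w_1)\cdots\phi_n(w_n)$ of rational functions regular at $0$. Permutations act by $(\sigma\Psi)(w)=\Psi(w_{\sigma(1)},\dots,w_{\sigma(n)})$. With $\sigma_i=(i,i+1)$, set
$$T_i=\frac{(q-1)w_{i+1}}{w_{i+1}-w_i}+\frac{w_{i+1}-qw_i}{w_{i+1}-w_i}\,\sigma_i,\qquad S_i=q^{-1}T_i .$$
The $T_i$ satisfy the braid relations and $(T_i-q)(T_i+1)=0$. They commute with multiplication by symmetric functions, preserve polynomials of degree $\le d$ in each variable, and act on $\mathcal R_n$. The operator $S_i$ fixes functions symmetric in $w_i,w_{i+1}$. Reduced words define $T_\sigma$ and $S_\sigma$.

For disjoint sets of labels $I,J,\dots$, list each set increasingly and concatenate the lists. We write $(I,J,\dots)$ for the permutation whose one-line notation has the same relative order as this word.

An *$I$-function* is an element of $\mathcal R_{|I|}$ tagged with the set $I$. For an $I$-function $F$ and a $J$-function $G$, define the $(I\cup J)$-function
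$$F*G=S_{(I,J)}(F\otimes G),$$
where in $F\otimes G$ the first $|I|$ variables go to $F$ and the rest to $G$. The product is associative, because lengths add when a word is sorted first within blocks and then across blocks.

Let $[\phi]_I$ denote $\phi[w]$ as an $I$-function. Then $[\phi]_I*[\phi]_J=[\phi]_{I\cup J}$, and multiplication by $\phi[w]$ respects $*$.

For a cut $C$ and a map $\mu:I\to\{0,\dots,N\}$, define an observable and a *monomial* by
$$O^C_\mu=\prod_{a\in I}Z_a(C_{\mu(a)}),\qquad E^C_\mu=[\Delta_{C_N}]_{\mu^{-1}(N)}*\dots*[\Delta_{C_0}]_{\mu^{-1}(0)}. \tag{2.1}$$

### 2.3. The integrand

**Boundary function.** Take an auxiliary rectangle. Its columns, from left to right, have rapidities $\zeta_N,\dots,\zeta_1$ and incoming colors $\eta_N,\dots,\eta_1$. Its rows, from bottom to top, have rapidities $1/w_k,\dots,1/w_1$ and incoming color $+\infty$. Let $\Phi_\eta(w)$ be the probability that, for every $a$, row $1/w_a$ exits with a color $>c_a$.

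Here $\mathsf b=1/g_\ell(w_a)$, so $\Phi_\eta\in\mathcal R_k$ has poles only at the points $1/(q\zeta_\ell)$. If $\eta$ is nondecreasing and $l_a=\#\{\ell:\eta_\ell\le c_a\}$, then
$$\Phi_\eta(w)=\prod_a\Delta_{Q_{l_a}}(w_a)^{-1}. \tag{2.2}$$
Indeed, the bottom row reaches the last $l_k$ columns with a color $>c_k$, and it must go straight through each of them. On this event the colors $\le c_k$ stay in place and the others remain $>c_k$. The argument then repeats for the next row.

**Kernels.** A *splitting* $\epsilon$ of $I$ is a decomposition $I=I_+\sqcup I_0\sqcup I_-$. Its *type* $(r,n,s)$ lists the sizes of the three parts. It comes with variables $z=(v_1,\dots,v_s,u_1,\dots,u_r)$. Put
$$\Pi^+(u;w)=\prod_{a=1}^r\frac{w_a}{w_a-u_a}\prod_{a<b}\frac{u_b-qw_a}{u_b-w_a},\qquad
\Pi^-(v;w)=\prod_{a=1}^s\frac{w_a}{w_a-v_a}\prod_{a<b}\frac{w_b-qv_a}{w_b-v_a}.$$
Regard these as an $I_+$-function and an $I_-$-function of $w$. For an $I$-function $\Psi$ and a set $J$ disjoint from $I$, define
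$$(\mathsf R_\epsilon\Psi)(z)=q^{r(n+s)}\big(T^{-1}_{(I_-,I_0,I_+)}\Psi\big)(v,0^n,u),$$
$$K^J_\epsilon(z;\cdot)=\Pi^+(u;\cdot)*[1]_{I_0\cup J}*\Pi^-(v;\cdot).$$
Here $0^n$ stands for $n$ zeros. The only poles of $K_\epsilon^J(z;w)$ are at $w_a=z_b$.

**Measure and contours.** For any tuple $z$ let
$$\Omega(z)=\prod_{a<b}\frac{z_b-z_a}{z_b-qz_a}\prod_a\frac1{z_a},\qquad d\omega(z)=\Omega(z)\prod_a\frac{dz_a}{2\pi\mathrm i}.$$
Let $\gamma(\rho)$ be the union of the positively oriented circles of radius $\rho$ about the distinct points $1/\zeta_\ell$. Take $\rho$ small and put $\rho_j=3^{-j}\rho$.

- The variable $w_a$ runs over $\gamma(\rho_1)\cup\{|w|=q^{2a}\rho\}$. These are the contours of [BK].
- In a tuple $z^j=(v^j,u^j)$, each $u^j_a$ runs over $\gamma(\rho_j)$ and each $v^j_a$ over $q^{-1}\gamma(2\rho_j)$.

### 2.4. Statement

Let $f_1,\dots,f_k$ be any faces. Choose cuts $C^1\le\dots\le C^m$ and a partition of the labels into nonempty sets $J_1,\dots,J_m$ such that:

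- for $j<m$, all $f_a$ with $a\in J_j$ equal one face $p_j\in C^j$;
- all $f_a$ with $a\in J_m$ lie on $C^m$.

This is always possible. For example, take singletons ordered by abscissa, and let the vertices of the domain below $C^j$ be those to the left of the $j$th face.

Put $I_j=J_j\cup\dots\cup J_m$. Let $E$ be the monomial (2.1) on $C^m$ that places each $a\in J_m$ at $f_a$.

**Theorem 1.** *For arbitrary boundary colors $\eta$ and arbitrary faces $f_1,\dots,f_k$,*
$$\mathbb E\prod_{a=1}^kq^{h_{>c_a}(f_a)}=q^{\binom k2}\sum_{\epsilon_2,\dots,\epsilon_m}\oint\Phi_\eta(w)K_1(w)\,d\omega(w)\prod_{j=2}^m\frac{(\mathsf R_{\epsilon_j}K_j)(z^j)}{\Delta_{p_{j-1}}[z^j]}\,d\omega(z^j). \tag{2.3}$$
*Here $\epsilon_j$ runs over the splittings of $I_j$, the tuple $z^j$ holds its variables, and*
$$K_j(w)=\Delta_{p_j}[w]\,K^{J_j}_{\epsilon_{j+1}}(z^{j+1};w)\quad(j<m),\qquad K_m=E.$$

The factor $\Delta_{p_j}[w]$ is symmetric and $\Delta_{p_j}(0)=1$, so it passes through $\mathsf R_{\epsilon_j}$. Each intermediate level therefore contributes $\Delta_{p_j}[z^j]/\Delta_{p_{j-1}}[z^j]$ times a kernel that is independent of the faces and rapidities.

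Under (H1) we may take $m=1$. Under (H2) as well, (2.2) and fact (B1) below turn (2.3) into [BK, Theorem 6.1].

## 3. Observables on one cut

Write $\langle\Phi,\Psi\rangle=q^{\binom k2}\oint\Phi\Psi\,d\omega(w)$. We use two facts from [BK].

- **(B1)** [BK, Proposition 4.1]. If $\Phi,\Psi\in\mathcal R_k$ have no poles on the contours or in $|w_a|\le\rho$, then $\langle T_i\Phi,\Psi\rangle=\langle\Phi,T_i\Psi\rangle$.
- **(B2)** [BK, Proposition 4.2], rewritten using (B1). If $l_1\le\dots\le l_k$, then
$$\Big\langle\prod_a\Delta_{Q_{l_a}}(w_a)^{-1},\,E^Q_\mu\Big\rangle=\prod_aq^{\max(\mu(a)-l_a,\,0)}.$$

**Lemma 1.** *Let $g=g_\ell$. For $a\in I$, let $\iota(a)$ be the number of elements of $I$ smaller than $a$. Then*
$$[g]_I-[1]_I=\sum_{a\in I}q^{\iota(a)}[g-1]_a*[1]_{I\setminus a}=\sum_{a\in I}q^{-\iota(a)}[g]_{I\setminus a}*[g-1]_a. \tag{3.1}$$

*Proof.* Let $n=|I|$ and $D_i=g(w_1)\cdots g(w_{i-1})(g(w_i)-1)$. The left side is $\sum_iD_i$. A two-variable computation, also used in [BK, §6], gives $T_iD_i=D_{i+1}$. Hence $S_iD_{i+1}=D_i+(1-q^{-1})D_{i+1}$. Also $S_iD_j=D_j$ for $j>i+1$. With $i=\iota(a)+1$, it follows that
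$$[g-1]_a*[1]_{I\setminus a}=S_{i-1}\cdots S_1D_1=q^{1-i}D_i,$$
$$[g]_{I\setminus a}*[g-1]_a=S_i\cdots S_{n-1}D_n=D_i+(1-q^{-1})\sum_{j>i}D_j .$$
Both identities follow, since $q^{1-j}+(1-q^{-1})\sum_{i<j}q^{1-i}=1$. ∎

Say that an $I$-function $\Psi$ *represents* a random variable $X$ *on* $C$ if there are constants $\lambda_\mu$ with
$$X=\sum_\mu\lambda_\mu O_\mu^C,\qquad\Psi=\sum_\mu\lambda_\mu E^C_\mu .$$

**Lemma 2** (local relation). *If $C\le C'$ and $\Psi$ represents $X$ on $C'$, then $\Psi$ represents $\mathbb E_CX$ on $C$.*

*Proof.* We may assume that $C'$ differs from $C$ only in its $j$th face, and that $X=O_\mu^{C'}$ and $\Psi=E_\mu^{C'}$. The faces $C_{j-1},C_j,C_{j+1},C'_j$ lie south-east, south-west, north-west and north-east of one vertex. We have
$$\mathbb E_CZ_a(C'_j)=q\mathsf b\,Z_a(C_{j-1})+(1-\mathsf b-q\mathsf b)Z_a(C_j)+\mathsf b\,Z_a(C_{j+1}). \tag{3.2}$$
To check this, divide by $Z_a(C_{j-1})$. Both sides become:

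- $1$, if neither incoming color exceeds $c_a$;
- $1-\mathsf b+q\mathsf b$, if only the left one does;
- $q+q\mathsf b-q^2\mathsf b$, if only the bottom one does;
- $q$, if both do.

The functions $\Delta$ at these four faces satisfy the same linear relation. This is the elementary identity $g_x=q\mathsf b+(1-\mathsf b-q\mathsf b)g_y+\mathsf b\,g_xg_y$ for the row and column factors.

Put $J=\mu^{-1}(j)$, $p=C_{j-1}$ and $p'=C'_j$. Lemma 1 gives
$$[\Delta_{p'}]_J=[\Delta_p]_J+\sum_{a\in J}q^{\iota(a)}[\Delta_{p'}-\Delta_p]_a*[\Delta_p]_{J\setminus a}.$$
The observables satisfy the matching identity
$$\prod_{a\in J}Z_a(p')=\prod_{a\in J}Z_a(p)+\sum_{a\in J}q^{\iota(a)}\big(Z_a(p')-Z_a(p)\big)\prod_{b\in J\setminus a}Z_b(p).$$
Indeed, the color between $p$ and $p'$ exceeds $c_a$ for exactly the first $t$ labels of $J$, for some $t$. The identity then reads $q^t=1+\sum_{i=0}^{t-1}q^i(q-1)$.

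Substitute these identities into $\Psi$ and $X$. Each term now has at most one label at $p'$. Apply (3.2) and its analogue for $\Delta$ to that label. The positions in every resulting $*$-product are weakly decreasing, so each product is a monomial on $C$. The coefficients in the two expansions agree. ∎

**Lemma 3.** *For all $\eta$ and all $\mu:\{1,\dots,k\}\to\{0,\dots,N\}$, we have $\langle\Phi_\eta,E_\mu^Q\rangle=O^Q_\mu(\eta)$.*

*Proof.* Both sides depend on the boundary only through the sequences $\eta$ and $\zeta$. We use induction on the number of inversions of $\eta$, for all $\zeta$ at once. The monotone case is (2.2) and (B2).

Suppose $\eta_i>\eta_{i+1}$. Let $\tilde\eta,\tilde\zeta$ be $\eta,\zeta$ with entries $i$ and $i+1$ exchanged. Start from $(\tilde\eta,\tilde\zeta)$ and cross lines $i$ and $i+1$ at one vertex, with line $i$ as the column. The outgoing rapidity sequence is $\zeta$. The outgoing colors are $\eta$ with probability $\mathsf b=(\zeta_i-\zeta_{i+1})/(\zeta_i-q\zeta_{i+1})$, and $\tilde\eta$ otherwise.

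Attach this vertex below the auxiliary rectangle. The Yang–Baxter equation moves it to the top, where its weights sum to $1$. Thus
$$\Phi_{\tilde\eta,\tilde\zeta}=\mathsf b\,\Phi_{\eta,\zeta}+(1-\mathsf b)\,\Phi_{\tilde\eta,\zeta}.$$
Pair this with the monomial $E_\mu$ built from $\zeta$. By Lemma 2 and induction, the left side gives $\mathsf b\,O_\mu(\eta)+(1-\mathsf b)O_\mu(\tilde\eta)$. By induction, the last term gives $(1-\mathsf b)O_\mu(\tilde\eta)$. The claim follows when $\mathsf b\ne0$, and then in general by continuity. ∎

## 4. Inserting a point

In this section the rapidities are *generic*: $\zeta_\ell/\zeta_{\ell'}\notin q^{\mathbb Z}$ for $\ell\ne\ell'$. Fix a face $p$ and put
$$A=\{1/\zeta_\ell:\ell\notin\Lambda(p)\},\qquad B=\{1/(q\zeta_\ell):\ell\in\Lambda(p)\},\qquad \chi_p(w)=\prod_{\xi\in A\cup B}(1-w/\xi).$$
Note that $\Delta_{p'}/\Delta_p=\chi_{p'}/\chi_p$.

Let $\mathcal W_p$ consist of the functions $Y(w)/\chi_p[w]$, in any number of variables, such that:

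- $Y$ is a polynomial of degree $\le N$ in each variable;
- $Y$ vanishes whenever $(w_a,w_b)=(1/(q\zeta_\ell),1/\zeta_\ell)$ for some $\ell$ and some $a<b$.

The second condition is equivalent to the following.

> **(W)** For $a<b$, the residue at $w_b=\alpha\in A$ vanishes on $w_a=\alpha/q$, and the residue at $w_a=\beta\in B$ vanishes on $w_b=q\beta$.

We record three properties.

1. The space $\mathcal W_p$ is stable under $T_i^{\pm1}$. Indeed, $\sigma_i$ preserves the order of every pair $a<b$ except $(i,i+1)$, and for that pair the factor $w_{i+1}-qw_i$ vanishes.
2. Multiplication by $\Delta_p[w]/\Delta_{p'}[w]$ maps $\mathcal W_p$ onto $\mathcal W_{p'}$.
3. Every $E_\mu^C/\Delta_p[w]$ lies in $\mathcal W_p$. By property 1 it suffices to check $Y=\prod_a\chi_{C_{i_a}}(w_a)$ with $i_1\ge i_2\ge\cdots$. For $a<b$, either $\ell\in\Lambda(C_{i_a})$ or $\ell\notin\Lambda(C_{i_b})$, and so $Y$ vanishes as required.

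Let $\mathcal W^+\subset\mathcal W_p$ consist of the functions that have poles only in $A$ and vanish when any variable is $0$. Define $\mathcal W^-$ in the same way with $B$. Both are stable under $T_i^{\pm1}$.

Call an $I$-function *split* if it is a sum of terms $F*[1]_{I_0}*G$, where $F\in\mathcal W^+$ is an $I_+$-function, $G\in\mathcal W^-$ is an $I_-$-function, and $(I_+,I_0,I_-)$ is a splitting of $I$. We write $\operatorname{Res}_\xi$ for the residue in all variables at a tuple $\xi$.

**Lemma 4.** *For $F\in\mathcal W^+$ and $G\in\mathcal W^-$,*
$$F=\sum_\alpha\Omega(\alpha)\operatorname{Res}_\alpha F\cdot\Pi^+(\alpha;\cdot),\qquad G=\sum_\beta\Omega(\beta)\operatorname{Res}_\beta G\cdot\Pi^-(\beta;\cdot).$$
*The sums run over tuples of distinct points of $A$ and of $B$ respectively.*

*Proof.* Partial fractions in the last variable give
$$F=\sum_{\alpha_r\in A}\frac{w_r}{\alpha_r(w_r-\alpha_r)}\operatorname{Res}_{w_r=\alpha_r}F .$$
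By (W),
$$\operatorname{Res}_{w_r=\alpha_r}F=\tilde F\prod_{a<r}\frac{\alpha_r-qw_a}{\alpha_r-w_a},$$
where $\tilde F\in\mathcal W^+$ has $r-1$ variables and no pole at $\alpha_r$. Moreover,
$$\operatorname{Res}_{(\alpha_1,\dots,\alpha_{r-1})}\tilde F=\operatorname{Res}_\alpha F\prod_{a<r}\frac{\alpha_r-\alpha_a}{\alpha_r-q\alpha_a}.$$
Induction on $r$ gives the first formula. For $G$, expand in the first variable and factor out $\prod_{b>1}(w_b-q\beta_1)/(w_b-\beta_1)$ in the same way. ∎

For a splitting of type $(r,n,s)$, a *pole tuple* is $\xi=(\beta,\alpha)\in B^s\times A^r$ with distinct entries.

**Lemma 5.** *Let $\Psi=F*[1]*G$ be one term of a split function, with splitting $\epsilon'$. For every splitting $\epsilon$ and every pole tuple $\xi=(\beta,\alpha)$ for $\epsilon$,*
$$\Omega(\xi)\operatorname{Res}_\xi\mathsf R_\epsilon\Psi=\begin{cases}\Omega(\alpha)\operatorname{Res}_\alpha F\cdot\Omega(\beta)\operatorname{Res}_\beta G,&\epsilon=\epsilon',\\0,&\epsilon\ne\epsilon'.\end{cases}$$

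*Proof. Step 1: the effect of the inverse Hecke operator.* Encode a splitting $\delta$ by the word of signs of the labels, read in increasing order of labels. Order the signs by $+>0>-$, and write $S_\delta=S_{(I_+,I_0,I_-)}$. A split function is given by an expression $\sum_\delta S_\delta H_\delta$, where each $H_\delta$ is a sum of functions $F\otimes1\otimes G$ of the type of $\delta$.

Suppose $\delta_i>\delta_{i+1}$, and let $\delta'$ be $\delta$ with these letters exchanged. Then $S_iS_\delta=S_{\delta'}$. Since $S_i^{-1}=qS_i+1-q$, we get
$$S_i^{-1}S_{\delta'}=S_\delta,\qquad S_i^{-1}S_\delta=qS_{\delta'}+(1-q)S_\delta. \tag{4.1}$$
If instead $\delta_i=\delta_{i+1}$, then
$$S_i^{-1}S_\delta=S_\delta S_j^{-1} \tag{4.2}$$
for some $j$ such that $j$ and $j+1$ lie in the same tensor block.

So $T_i^{-1}=q^{-1}S_i^{-1}$ maps such expressions to such expressions. When $\delta_i>\delta_{i+1}$, the new $\delta'$-coefficient is exactly the old $\delta$-coefficient.

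Sort $\epsilon$ into $\epsilon^*=(-^s\,0^n\,+^r)$ by exchanges of this kind, at places $i_1,\dots,i_l$. Then $T_{(I_-,I_0,I_+)}=T_{i_1}\cdots T_{i_l}$. Hence $T^{-1}_{(I_-,I_0,I_+)}\Psi$ has an expression whose $\epsilon^*$-coefficient is $F\otimes1\otimes G$ if $\epsilon=\epsilon'$, and is $0$ otherwise.

*Step 2: the residue sees only that coefficient.* Expanding a reduced word gives $T_\sigma=\sum_\tau\kappa_{\sigma,\tau}\,\tau$, where $\tau=\sigma$ or $\tau$ is shorter than $\sigma$. The coefficients are polynomials in the ratios $w_a/(w_a-w_b)$. The top coefficient is
$$\kappa_{\sigma,\sigma}=\prod_{a<b,\ \sigma^{-1}(a)>\sigma^{-1}(b)}\frac{w_b-qw_a}{w_b-w_a}.$$

Consider any term $S_\delta(F'\otimes1\otimes G')$. Evaluate it at $(v,\lambda,2\lambda,\dots,n\lambda,u)$, take the residue at $\xi$, and let $\lambda\to0$. The coefficients $\kappa$ are regular at the residue point and have finite limits. A summand $\tau(F'\otimes1\otimes G')$ therefore contributes only if:

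- every $u_a$ is an argument of $F'$;
- every $v_a$ is an argument of $G'$;
- no middle variable is an argument of either.

In that case $\delta$ has type $(r,n,s)$, and $\tau$ has length at least $rn+rs+ns$. This is the maximal length of the permutation $(I_+,I_0,I_-)$ for that type, and only $\epsilon^*$ attains it. So $\delta=\epsilon^*$, and only the top coefficient contributes. The contribution is
$$q^{-(rn+rs+ns)}\,q^{ns}\prod_{a,b}\frac{\alpha_b-q\beta_a}{\alpha_b-\beta_a}\cdot\operatorname{Res}_\alpha F'\operatorname{Res}_\beta G'.$$
Multiplying by $q^{r(n+s)}\Omega(\xi)$ proves the lemma. ∎

For an $I$-function $\Psi\in\mathcal W_p$ and a set $J$ disjoint from $I$, define the *insertion operator*
$$\mathsf M_J\Psi=\sum_\epsilon\sum_\xi\Omega(\xi)\operatorname{Res}_\xi(\mathsf R_\epsilon\Psi)\,K^J_\epsilon(\xi;\cdot),$$
where $\xi$ runs over the pole tuples for $\epsilon$. It creates no new poles. Lemmas 4 and 5 give
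$$\mathsf M_J\big(F*[1]_{I_0}*G\big)=F*[1]_{I_0\cup J}*G\qquad(F\in\mathcal W^+,\ G\in\mathcal W^-). \tag{4.3}$$

**Proposition 6.** *Let $C$ be any cut through $p$, and let $\Psi$ represent $X$ on $C$. Then $\Psi/\Delta_p[w]$ is split, and $\Delta_p[w]\,\mathsf M_J(\Psi/\Delta_p[w])$ represents $X\prod_{a\in J}Z_a(p)$ on $C$.*

*Proof.* It suffices to treat $\Psi=E^C_\mu$ and $X=O_\mu^C$. Let $p=C_i$. Write $\Psi/\Delta_p[w]=U*V$, where $U$ collects the positions $\ge i$ and $V$ the positions $<i$. The monomial with the labels of $J$ added at $p$, divided by $\Delta_p[w]$, is $U*[1]_J*V$.

Put $\nabla_j=(\Delta_{C_j}-\Delta_{C_{j-1}})/\Delta_p$. Use the first identity in (3.1) to move labels down from positions $N,N-1,\dots,i+1$ in turn. This writes $U$ as a linear combination of terms
$$\big([\nabla_{j_1}]_{a_1}*\dots*[\nabla_{j_r}]_{a_r}\big)*[1]_{I'},\qquad j_1>\dots>j_r>i.$$
Use the second identity to move labels up from positions $0,1,\dots,i-1$ in turn. This writes $V$ as a linear combination of terms
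$$[1]_{I''}*\big([\nabla_{j_1}]_{a_1}*\dots*[\nabla_{j_s}]_{a_s}\big),\qquad i\ge j_1>\dots>j_s.$$

Since the indices strictly decrease, each bracket is a combination of monomials divided by $\Delta_p[w]$. So each bracket lies in $\mathcal W_p$. Moreover $\nabla_j(0)=0$, and $\nabla_j$ has poles only in $A$ if $j>i$ and only in $B$ if $j\le i$. Hence the first bracket lies in $\mathcal W^+$ and the second in $\mathcal W^-$.

Therefore $U*V$ is split. By (4.3) and associativity, $\mathsf M_J(U*V)=U*[1]_J*V$. ∎

## 5. Proof of Theorem 1

**Lemma 7.** *Let the rapidities be generic, and let $\Psi\in\mathcal W_p$ be a function of $z=(v_1,\dots,v_s,u_1,\dots,u_r)$. Let $z_a$ run over the boundary of a finite union $\mathcal D_a\not\ni0$ of disjoint closed discs. Assume:*

- **(C1)** *The poles of $\Psi$ in $A$ lie inside all $u$-contours and outside all $v$-contours. Those in $B$ lie inside all $v$-contours and outside all $u$-contours.*
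- **(C2)** *Let $a<b$. If $z_b$ is a $u$-variable, then $q\,\partial\mathcal D_a\cap\mathcal D_b=\emptyset$. Otherwise $\mathcal D_a\cap q^{-1}\partial\mathcal D_b=\emptyset$.*

*Then for every $K$ holomorphic near $\prod_a\mathcal D_a$,*
$$\oint\Psi K\,d\omega=\sum_{\text{pole tuples }\xi}\Omega(\xi)\operatorname{Res}_\xi\Psi\cdot K(\xi).$$

*Proof.* Integrate in the order $u_r,\dots,u_1,v_1,\dots,v_s$. By (C2), the factors of $\Omega$ linking the current variable to those not yet integrated have no pole inside the current contour.

A residue at $u_b=\alpha$ leaves a factor $(\alpha-z_a)/(\alpha-qz_a)$ for each remaining variable. A residue at $v_a=\beta$ leaves a factor $(v_b-\beta)/(v_b-q\beta)$ for each remaining variable. In both cases (W) cancels the denominator, and the numerator prevents the same pole from being used again. By (C1), the residues collected are those at pole tuples. ∎

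*Proof of Theorem 1.* Fix the contours. We prove (2.3) for all rapidities such that each $1/\zeta_\ell$ is within $\rho_m/2$ of a centre of $\gamma$. Both sides are continuous on this set, so we may assume that the rapidities are generic.

Define $\Psi_m=E$ and
$$\Psi_j=\Delta_{p_j}[w]\;\mathsf M_{J_j}\big(\Psi_{j+1}/\Delta_{p_j}[w]\big),\qquad j=m-1,\dots,1, \tag{5.1}$$
with the insertion operator taken at $p_j$. By Lemma 2, Proposition 6 and downward induction, $\Psi_j$ represents $\mathbb E_{C^j}\prod_{a\in I_j}Z_a(f_a)$ on $C^j$. Lemmas 2 and 3 then give
$$\mathbb E\prod_aZ_a(f_a)=\langle\Phi_\eta,\Psi_1\rangle .$$
The contours of this pairing deform to the fixed $w$-contours without meeting a singularity.

The operator $\mathsf R_\epsilon$ maps $\mathcal W_p$ into $\mathcal W_p$, and the contours of $z^{j+1}$ satisfy (C1) and (C2). Lemma 7 therefore turns (5.1) into
$$\Psi_j(w)=\sum_{\epsilon_{j+1}}\oint\frac{(\mathsf R_{\epsilon_{j+1}}\Psi_{j+1})(z^{j+1})}{\Delta_{p_j}[z^{j+1}]}\,K_j(w)\,d\omega(z^{j+1}). \tag{5.2}$$
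This holds whenever all $w_a$ lie outside the discs of level $j+1$. The exterior of those discs contains $0$ and the contours of level $j$. So we may apply $\mathsf R_{\epsilon_j}$, or the final pairing, under the integral sign. Iterating (5.2) gives (2.3). ∎

## 6. One color: the multi-time distribution

Fix $p_0\in Q$. Let the incoming color be $0$ before $p_0$ and $1$ after it, and put $h=h_{>0}$. All $c_a$ are $0$, so $\Phi_\eta=1/\Delta_{p_0}[w]$. Let $p_j\in C^j$ for $j=1,\dots,m$, where $C^1\le\dots\le C^m$. As noted above, any faces can be ordered in this way.

Write $(q;q)_n=\prod_{i=1}^n(1-q^i)$ and $n!_q=(q;q)_n/(1-q)^n$. On a symmetric function $\psi$, the operator $T_\sigma^{-1}$ acts as $q^{-l(\sigma)}$, where $l$ is the length. The generating function of inversions then gives
$$\sum_{\epsilon\text{ of type }(r,n,s)}(\mathsf R_\epsilon\psi)(z)=\mathsf a_{r,n,s}\,\psi(z,0^n),\qquad \mathsf a_{r,n,s}=q^{-sn}\frac{(r+n+s)!_q}{r!_q\,n!_q\,s!_q}. \tag{6.1}$$

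Take $m=2$ in Theorem 1. By (B1), the Hecke operator in $K_1$ can be dropped. For $k=k'+k''$ this gives a formula with a factorized integrand:
$$\begin{aligned}\mathbb E\,q^{k'h(p_1)+k''h(p_2)}=q^{\binom k2}\sum_{r+n+s=k''}\mathsf a_{r,n,s}\oint&\frac{\Delta_{p_1}[w]}{\Delta_{p_0}[w]}\,\frac{\Delta_{p_2}[z]}{\Delta_{p_1}[z]}\,\Pi^+(u;w_1,\dots,w_r)\\&\times\Pi^-(v;w_{k-s+1},\dots,w_k)\,d\omega(z)\,d\omega(w).\end{aligned} \tag{6.2}$$

For $z=(v_1,\dots,v_s,u_1,\dots,u_r)$ and $w=(w_1,\dots,w_d)$ with $d\ge r+s$, define
$$\mathsf C(z;w)=\operatorname{Sym}_w\Big[\prod_{a<b}\frac{w_a-qw_b}{w_a-w_b}\;\Pi^+(u;w_1,\dots,w_r)\,\Pi^-(v;w_{d-s+1},\dots,w_d)\Big].$$
Here $\operatorname{Sym}_w$ is the sum over all permutations of $w$.

**Theorem 2.** *For all nonzero complex $t_1,\dots,t_m$,*
$$\mathbb E\prod_{j=1}^mt_j^{\,h(p_j)-h(p_{j-1})}=\sum q^{\binom{r_1}2}\prod_{j=1}^m\mathsf c_j\oint\prod_{j=1}^m\frac{\Delta_{p_j}[z^j]}{\Delta_{p_{j-1}}[z^j]}\,\mathsf C(z^{j+1};z^j)\,d\omega(z^j),$$
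*where*
$$\mathsf c_j=\frac{(t_jq^{-d_j})^{s_{j+1}-s_j}\prod_{i=d_{j+1}}^{d_j-1}(1-t_jq^{-i})}{r_j!_q\;s_j!_q\;(q;q)_{d_j-d_{j+1}}},\qquad d_j=r_j+s_j .$$
*The sum runs over $r_j,s_j\ge0$ with $s_1=0$ and $N\ge d_1\ge\dots\ge d_m$. We set $r_{m+1}=s_{m+1}=0$. The tuple $z^j$ consists of $s_j$ variables $v$ followed by $r_j$ variables $u$.*

Since $h(p_0)=0$, the coefficients of this Laurent polynomial give the joint distribution of $h(p_1),\dots,h(p_m)$.

*Proof.* By continuity we may assume generic rapidities. First let $t_j=q^{k_j}$ with integers $k_1>\dots>k_m>0$. The left side is then the moment in Theorem 1, with $|I_j|=k_j$ and all labels of $J_m$ at $p_m$. Let $\Psi_j$ be as in (5.1).

*Step 1: symmetrization.* On functions of $d$ variables, the Hecke symmetrizer is
$$e\Psi=\frac1{d!_q}\sum_\sigma T_\sigma\Psi=\frac1{d!_q}\operatorname{Sym}_w\Big[\prod_{a<b}\frac{w_a-qw_b}{w_a-w_b}\,\Psi\Big],\qquad eS_i=S_ie=e .$$
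The second expression is standard. It follows from the symmetry of the image and the formula for $\kappa_{\sigma,\sigma}$ at the longest permutation.

By (4.3), $e\mathsf M_J\big(S_\delta(F\otimes1\otimes G)\big)=e(F\otimes1\otimes G)$, with the middle block enlarged on the right side. This does not depend on $\delta$ within its type. So (4.1) and (4.2) give $e\mathsf M_JS_i^{-1}=e\mathsf M_J$ on split functions, and therefore $e\mathsf M_J=e\mathsf M_Je$ there.

Put $\psi_j=e\Psi_j/\Delta_{p_{j-1}}[w]$, and set $k_{m+1}=0$ and $\psi_{m+1}=1$. By (6.1) and Lemma 7,
$$\psi_j(w)=\frac{\Delta_{p_j}[w]}{\Delta_{p_{j-1}}[w]}\sum_{r+n+s=k_{j+1}}\frac{\mathsf a_{r,n,s}}{k_j!_q}\oint\psi_{j+1}(z,0^n)\,\mathsf C(z;w)\,d\omega(z). \tag{6.3}$$

*Step 2: the initial cut.* On split functions at $p_0=Q_i$, define
$$\mathsf L\Psi=\sum_{\epsilon:\ s=0}q^{\binom r2}\oint(\mathsf R_\epsilon\Psi)(u)\,d\omega(u).$$
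Since $\Pi^+(u;\infty,\dots,\infty)=q^{\binom r2}$, Lemmas 4, 5 and 7 give
$$\mathsf L(F*[1]*G)=F(\infty,\dots,\infty)\,G(0,\dots,0).$$
As in Step 1, this implies $\mathsf Le=\mathsf L$.

Evaluation at $(\infty,\dots,\infty)$ and evaluation at $(0,\dots,0)$ are both invariant under every $S_j$. So, in the notation of Proposition 6,
$$\mathsf L\big(E_\mu^Q/\Delta_{p_0}[w]\big)=U(\infty,\dots,\infty)\,V(0,\dots,0)=\prod_aq^{\max(\mu(a)-i,0)}=O^Q_\mu .$$
The expectation therefore equals
$$\mathsf L\psi_1=\sum_{r+n=k_1}q^{\binom r2}\mathsf a_{r,n,0}\oint\psi_1(u,0^n)\,d\omega(u). \tag{6.4}$$

*Step 3: zero variables.* In $\mathsf C(z;w)$, sum first over the orderings of the middle $d-r-s$ variables. This replaces the product over their pairs by $(d-r-s)!_q$. A variable set to $0$ must lie in the middle block, since $\Pi^\pm$ vanish at $0$. Its factors with the two outer blocks multiply to $q^s$. Hence, for $w$ of length $d$,
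$$\mathsf C(z;w,0^n)=q^{sn}\frac{(d+n-r-s)!_q}{(d-r-s)!_q}\,\mathsf C(z;w),$$
and the left side is $0$ if $d<r+s$.

Substitute (6.3) repeatedly into (6.4). With $n_j=k_j-d_j$, level $j$ contributes the constant
$$\frac{\mathsf a_{r_j,n_j,s_j}}{k_j!_q}\;q^{s_{j+1}n_j}\,\frac{(k_j-d_{j+1})!_q}{(d_j-d_{j+1})!_q}=\mathsf c_j .$$
This is the stated formula, except that the constraints $d_j\le k_j$ appear in place of $d_1\le N$.

*Step 4: the range of summation.* The constraints $d_j\le k_j$ may be dropped. Indeed, for the largest $j$ that violates one, $d_{j+1}\le k_j<d_j$, and so $\mathsf c_j=0$.

The integral vanishes if $d_1>N$. To see this, let $(\beta,\alpha)$ be a pole tuple at $p_j$. By inspection, $\Pi^+(\alpha;\cdot)\otimes1\otimes\Pi^-(\beta;\cdot)$ satisfies (W) and lies in $\mathcal W_{p_j}$. Hence so does $\mathsf C(\beta,\alpha;\cdot)$. By property 2 of Section 4, Lemma 7 now applies to the levels $m,\dots,1$ in turn. Each level becomes a sum over tuples of distinct points from a set of size $N$.

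Both sides are now fixed Laurent polynomials in $t$. They agree on the Zariski dense set of points $(q^{k_1},\dots,q^{k_m})$, so they are equal. ∎

## 7. Higher spin and ASEP

### 7.1. The higher spin model

Consider the higher spin colored model of [BK, §8.1] on a finite rectangle. It has row rapidities $x_i$, column parameters $(y_\ell,s_\ell)$ and an empty bottom boundary. We allow arbitrary colors $\ge0$ on the left boundary, and we take $c_a\ge0$. Put $\theta_\ell=s_\ell/y_\ell\neq0$ and $\nu_\ell=s_\ell^2$.

We use two standard facts ([BK, §2.4 and §8.1], [BGW, §8]).

- For fixed $x_i$ and $\theta_\ell$, the weights are polynomials in $\nu_\ell$.
- (Fusion.) If $\nu_\ell=q^{-L}$ with $L\in\mathbb N$, column $\ell$ can be replaced by $L$ six-vertex columns with rapidities $q^{-1}/\theta_\ell,\dots,q^{-L}/\theta_\ell$, from left to right. This does not change the joint law of the heights at the original faces.

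**Theorem 3.** *Assume $x_i\ne qx_{i'}$ and $\theta_\ell x_i\notin q^{\mathbb Z}$. Group arbitrary faces as in Section 2.4, so that $p_1,\dots,p_{m-1}$ move weakly to the right and the faces of $J_m$ lie weakly to the right of $p_{m-1}$. Then (2.3) holds with the following changes.*

- *The function $\Phi_\eta$ and the contour $\gamma$ are built from the rows alone.*
- *The functions $\Delta_p$ are*
$$\Delta_p(w)=\prod_{\text{rows }i\text{ below }p}\frac{1-qx_iw}{1-x_iw}\prod_{\text{columns }\ell\text{ left of }p}\frac{\nu_\ell w-\theta_\ell}{w-\theta_\ell}.$$
- *The contour of $v_a^j$ also includes a circle of radius $(1+a/k)\rho_j|\xi|$ about each distinct point $\xi=q^n\theta_\ell$ with $0\le n\le k^2$.*

Ordering by abscissa always gives such a grouping. For $m=1$ and monotone colors, the formula is that of [BK, Theorem 8.1].

*Proof. Step 1: the bound $k^2$ may be increased.* The integral does not depend on $\rho$ once $\rho$ is small. Expand it by choosing one circle for each variable. Suppose that a centre $\xi\notin\{\theta_\ell\}$ of the added circles is used, but $\xi/q$ is not. Consider the variable on the smallest circle about $\xi$.

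The integrand is holomorphic in this variable inside its circle. By the ordering of the faces, the column factors have poles only at the $\theta_\ell$. The poles of the kernels, and the poles of $\Omega$ at $v_b/q$, lie on larger circles. The poles of $\Omega$ at $qv_a$ are not near $\xi$, because $\xi/q$ is unused.

So this term vanishes. There are fewer than $k^2$ variables $v$, so only centres $q^n\theta_\ell$ with $n<k^2$ contribute.

*Step 2: the case $\nu_\ell=q^{-L_\ell}$.* Increase the bound so that it exceeds every $L_\ell$. Replace the columns by six-vertex columns, and perturb all rapidities slightly to make them generic.

On the event defining $\Phi_\eta$, each auxiliary row goes straight through every empty column. So $\Phi_\eta$ equals the boundary function of the rows divided by $\prod_yg_y[w]$, where $y$ runs over the six-vertex columns. Absorb this factor by dividing every $\Delta_p$ by $\prod_yg_y$.

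Now $\Delta_p$ has no pole at any point $1/y$. Neither does $\Delta_{p'}/\Delta_p$ when $p'$ is weakly to the right of $p$. Since $\mathsf M_J$ creates no new poles, neither do $\Psi_1$ and the functions $\Psi_{j+1}/\Delta_{p_j}[w]$. The circles about the points $1/y$ can therefore be dropped from the $w$-contours.

The column poles $1/(qy)$ lie near the points $q^n\theta_\ell$ with $0\le n<L_\ell$. So the stated contours satisfy (C1). They also satisfy (C2), and each level lies outside the discs of the next. The proof of Theorem 1 applies and gives (2.3).

Remove the perturbation by continuity. The factors of column $\ell$ telescope to $(\nu_\ell w-\theta_\ell)/(w-\theta_\ell)$. By Step 1 we may return to the bound $k^2$.

*Step 3: general spins.* Both sides are polynomials in the $\nu_\ell$. They agree whenever all $\nu_\ell\in q^{-\mathbb N}$, so they agree identically. ∎

### 7.2. Colored ASEP

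Let site $i\in\mathbb Z$ start with color $i$. Neighboring colors swap at rate $1$ if they are in increasing order, and at rate $q$ otherwise. Let $h_{>c}(\tau,i)$ be the number of colors $>c$ at sites $\le i$ at time $\tau$. Faces are now pairs $(\tau,i)$, and cuts are the lines of constant time.

**Theorem 4.** *Formula (2.3) holds for colored ASEP at arbitrary space-time points. Here $\gamma(\rho)=\{|w-1|=\rho\}$ and*
$$g(w)=\frac{1-qw}{1-w},\qquad\Delta_{(\tau,i)}(w)=g(w)^i\exp\frac{\tau(1-q)^2w}{(1-w)(1-qw)},\qquad\Phi_\eta(w)=\prod_ag(w_a)^{-c_a}.$$

*Proof.* We use the usual limit from the six-vertex model [BCG, A]. Give all columns rapidity $1$, and give all rows the rapidity $x$ for which $\mathsf b=\varepsilon$. Let $Q$ be a staircase whose steps are indexed and colored by the integers in $[-\varepsilon^{-2},\varepsilon^{-2}]$, and let $P$ be maximal. Represent $(\tau,i)$ by the face after step $i$, shifted $\lfloor\tau/\varepsilon\rfloor$ times by $(1,1)$.

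Away from the ends, each shift updates every bond once, with swap probabilities $\varepsilon$ and $q\varepsilon$. The swap attempts converge to the Poisson clocks of ASEP. Up to any fixed time, there are bonds with no attempt on both sides of all the relevant sites, at distances that are tight as $\varepsilon\to0$. The heights depend only on the attempts between these bonds. So the heights converge jointly in law. Since $0\le q^h\le1$, the left side of (2.3) converges.

For small $\varepsilon$, the proof of Theorem 1 allows fixed contours centred at $0$, $1$ and $1/q$. By (2.2), the integrand involves only ratios of the functions $\Delta$. A step along the staircase multiplies $\Delta$ by $g+O(\varepsilon)$. A shift by $(1,1)$ multiplies it by
$$\frac{g_x}{g}=1+\varepsilon\frac{(1-q)^2w}{(1-w)(1-qw)}+O(\varepsilon^2).$$
These estimates are locally uniform away from $1$ and $1/q$. Hence the right side of (2.3) converges to the stated integral. ∎

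## References

- [A] A. Aggarwal, *Convergence of the stochastic six-vertex model to the ASEP*, Math. Phys. Anal. Geom. 20 (2017).
- [ACH] A. Aggarwal, I. Corwin, M. Hegde, *Scaling limit of the colored ASEP and stochastic six-vertex models*, arXiv:2403.01341.
- [BCG] A. Borodin, I. Corwin, V. Gorin, *Stochastic six-vertex model*, arXiv:1407.6729.
- [BCS] A. Borodin, I. Corwin, T. Sasamoto, *From duality to determinants for q-TASEP and ASEP*, Ann. Probab. 42 (2014).
- [BGW] A. Borodin, V. Gorin, M. Wheeler, *Shift-invariance for vertex models and polymers*, arXiv:1912.02957.
- [BK] A. Bufetov, S. Korotkikh, *Observables of stochastic colored vertex models and local relation*, arXiv:2011.11426.
- [BL] J. Baik, Z. Liu, *Multipoint distribution of periodic TASEP*, J. Amer. Math. Soc. 32 (2019).
- [BP] A. Borodin, L. Petrov, *Higher spin six vertex model and symmetric rational functions*, arXiv:1601.05770.
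- [BW1] A. Borodin, M. Wheeler, *Coloured stochastic vertex models and their spectral theory*, arXiv:1808.01866.
- [BW2] A. Borodin, M. Wheeler, *Observables of coloured stochastic vertex models and their polymer limits*, arXiv:2001.04913.
- [DL] J. De Nardis, P. Le Doussal, *Tail of the two-time height distribution for KPZ growth in one dimension*, arXiv:1612.08695.
- [JR] K. Johansson, M. Rahman, *Multitime distribution in discrete polynuclear growth*, Comm. Pure Appl. Math. 74 (2021).
- [Ka] M. Kasatani, *Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$*, Int. Math. Res. Not. (2005).
- [Ko] S. Korotkikh, *Hidden diagonal integrability of q-Hahn vertex model and Beta polymer model*, arXiv:2105.05058.
- [L] Z. Liu, *Multi-point distribution of TASEP*, arXiv:1907.09876.
- [MN] K. Mimachi, M. Noumi, *A reproducing kernel for nonsymmetric Macdonald polynomials*, Duke Math. J. 91 (1998).
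- [TW] C. Tracy, H. Widom, *Integral formulas for the asymmetric simple exclusion process*, arXiv:0704.2633.
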